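# A short proof of the T(1) theorem for dyadic forms associated with hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stipčić proved a T(1) theorem, with sparse and weighted bounds, for entangled dyadic singular integral forms indexed by multipartite hypergraphs with complete components. His proof constructs a Bellman function by induction over an ordered family of labelled hypergraphs. We write down a Bellman function in one formula and verify it with Jensen's inequality. This gives a short proof of the whole theorem, with the same exponents and the same power of the weight characteristic.

## 1. The theorem

### Setting

Let $V=V_1\sqcup\dots\sqcup V_r$ be a finite set with all $|V_i|\ge2$, and let $n=|V|$. Let $(V,E)$ be an $r$-partite $r$-uniform hypergraph with complete components. Thus $V$ is partitioned into components $C$, each meeting every $V_i$, and the edges are the sets consisting of one vertex from each of $C\cap V_1,\dots,C\cap V_r$, for some $C$. For an edge $e\subset C$ put
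$$d_e=\max_i\prod_{j\ne i}|C\cap V_j|.$$
This is the largest degree of a vertex of $C$. For $x\in\mathbb R^V$ write $x_e=(x_v)_{v\in e}\in\mathbb R^r$.

Dyadic cubes are half-open, $\ell(Q)$ is the side length of $Q$, and $\langle f\rangle_Q$ is the average of $f$ over $Q$. We set $\|f\|_{\rm BMO}=\sup_Q\langle|f-\langle f\rangle_Q|^2\rangle_Q^{1/2}$, with the supremum over dyadic cubes.

Let $\rho(x)=\sum_i\sum_{\{u,v\}\subset V_i}|x_u-x_v|$, and call $D=\{\rho=0\}$ the diagonal. Let $K:\mathbb R^V\to\mathbb C$ be measurable, bounded and compactly supported. Assume that $K$ is constant on each dyadic cube that misses $D$, and that $|K|\le A\rho^{r-n}$ off $D$. For bounded measurable functions $F_e$ on $\mathbb R^r$ define
$$\Lambda(\mathbf F)=\int K(x)\prod_{e\in E}F_e(x_e)\,dx,\qquad 
T_e(\mathbf F)(x_e)=\int K(x)\prod_{f\in E\setminus\{e\}}F_f(x_f)\,dx_{V\setminus e}.$$
We write $\Lambda(1_Q)$, $T_e(1_Q)$, $T_e(1)$ when all inputs equal $1_Q$, respectively $1$.

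A family $\mathcal S$ of dyadic cubes is *$c$-sparse* if there are pairwise disjoint measurable sets $U_Q\subset Q$, $Q\in\mathcal S$, with $|U_Q|\ge c|Q|$. Put
$$\Theta_{\mathcal S}(\mathbf F)=\sum_{Q\in\mathcal S}|Q|\prod_e\langle|F_e|^{d_e}\rangle_Q^{1/d_e}.$$

A tuple $\mathbf p$ is *admissible* if $d_e<p_e\le\infty$ and $\sum_e1/p_e=1$. For such $\mathbf p$ and strictly positive weights $w_e$, put
$$\sigma_e=w_e^{-d_e/(p_e-d_e)},\qquad [\mathbf w]=\sup_Q\prod_e\langle\sigma_e\rangle_Q^{1/d_e-1/p_e},\qquad \gamma=\max_e\frac{p_e}{p_e-d_e}.$$
If $p_e=\infty$, then $\sigma_e=1$, $p_e/(p_e-d_e)=1$ and $L^{p_e}(w_e)=L^\infty$.

**Theorem 1** (Stipčić [9]). *The following are equivalent, where $Q$ ranges over the dyadic cubes of $\mathbb R^r$ and $e$ over $E$.*

- **(a)** $|\Lambda(1_Q)|\lesssim|Q|$ *and* $\|T_e(1)\|_{\rm BMO}\lesssim1$.
- **(b)** $\|T_e(1_Q)\|_{L^1(Q)}\lesssim|Q|$.
- **(c)** $|\Lambda(\mathbf F)|\lesssim\prod_e\|F_e\|_{L^{p_e}}$ *for every admissible* $\mathbf p$.
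- **(d)** *The bound in* (c) *holds for some admissible* $\mathbf p$.
- **(e)** *For some fixed $c>0$, every bounded compactly supported tuple $\mathbf F$ admits a $c$-sparse family $\mathcal S$ with* $|\Lambda(\mathbf F)|\lesssim\Theta_{\mathcal S}(\mathbf F)$.
- **(f)** $|\Lambda(\mathbf F)|\lesssim[\mathbf w]^\gamma\prod_e\|F_e\|_{L^{p_e}(w_e)}$ *for every admissible $\mathbf p$ and all weights with* $\prod_ew_e^{1/p_e}=1$.

*More precisely, if one statement holds with constant $N$, then each of the others holds with a multiple of $A+N$. The multiple depends only on the hypergraph and on the parameters $\mathbf p,c$ in the two statements. In* (e) *one can take $c=1/2$.*

### Previous work

The perfect dyadic setting comes from Auscher, Hofmann, Muscalu, Tao and Thiele [1]. Kovač bounded the twisted paraproduct [5] and then the paraproducts indexed by bipartite graphs [6]. Using [6], Kovač and Thiele [7] proved a T(1) theorem for $r=2$, which also allows incomplete components. Stipčić [9] extended the method to all $r$ and added (e) and (f), adapting Culiuc, Di Plinio and Ou [2]. His is the only proof of Theorem 1 that I know of.

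The main difficulty is to dominate the Haar coefficients of $\prod_eF_e(x_e)$ by the increments of a bounded function of cubes, the Bellman function. In [6] and [9, §3] this takes several steps:

1. expand the increments over even sets of vertices;
2. classify the terms and prove that certain partial sums are nonnegative;
3. apply Cauchy–Schwarz with a small parameter to the others, which produces relabelled hypergraphs;
4. order all labellings and induct, absorbing the errors at each stage.

Repeated Cauchy–Schwarz symmetrization combined with telescoping is also the method used in recent work on continuous cubical forms [3].

### What is new

We replace all four steps by the explicit function (1) below.

As a function of any one side of a box, the average of $\prod_eF_e(x_e)$ over a complete hypergraph is a superposition of monomials $a_1\cdots a_m$, where the $a_j$ are averages over that side. This monomial is not convex. We replace it, in every direction at once, by a convex polynomial with positive coefficients. For $m=2$, the monomial $a_1a_2$ becomes $5a_1^2+8a_1a_2+5a_2^2$. Because the coefficients are positive, the replacement in one direction preserves convexity in the others. Splitting any side then increases the function on average, and the gain from one split controls the Haar coefficient. There are no error terms.

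The surrounding framework is known. Relabelled averages and telescoping over trees come from [5, 6], and the Haar expansion of the kernel from [7]. The stopping time and the weighted estimate are standard [2, 8]. We give all these steps in full. Besides the Haar basis and the inequalities of Hölder and Jensen, we quote only two classical facts.

- **Dyadic John–Nirenberg inequality** (see [1]): $\|f\|_{\rm BMO}\lesssim_r\sup_Q\langle|f-\langle f\rangle_Q|\rangle_Q$.
- **Doob's inequality** (see [8]): for locally integrable $\sigma>0$ and $1<q\le\infty$, the dyadic maximal operator $M_\sigma g=\sup_Q1_Q\,\sigma(Q)^{-1}\int_Q|g|\sigma$ is bounded on $L^q(\sigma)$, with a bound depending only on $q$.

## 2. Two elementary inequalities

**Lemma 2** (Finner [4]). *Let $x_v$ be finitely many independent random variables, and let each of finitely many functions $f_e\ge0$ depend only on $(x_v)_{v\in e}$. If each $v$ lies in at most $d$ of the sets $e$, then $\mathbb E\prod_ef_e\le\prod_e(\mathbb Ef_e^d)^{1/d}$.*

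*Proof.* At most $d$ factors depend on $x_v$. Hölder's inequality in that variable gives $\mathbb E_{x_v}\prod_ef_e\le\prod_e(\mathbb E_{x_v}f_e^d)^{1/d}$. Repeat for each variable. ∎

For $m\ge2$ let $\theta$ be uniformly distributed on $\{1,3\}^m$, and define
$$P(a)=\mathbb E_\theta\big[(\theta\cdot a)^m\big],\qquad a\in[0,\infty)^m.$$

**Lemma 3.** *If $t$ is a random vector taking finitely many values in $[0,\infty)^m$, then*
$$\mathbb EP(t)-P(\mathbb Et)\ \ge\ \Big(\sum_j\mathbb Et_j\Big)^{m-2}\sum_j\operatorname{Var}t_j\qquad(\text{with }0^0=1).$$

*Proof.* For a random variable $Z\ge0$, Jensen's inequality gives $\mathbb EZ^m\ge(\mathbb EZ^2)^{m/2}\ge(\mathbb EZ)^{m-2}\,\mathbb EZ^2$. Hence
$$\mathbb EZ^m-(\mathbb EZ)^m\ge(\mathbb EZ)^{m-2}\operatorname{Var}Z.$$
For fixed $\theta$ take $Z=\theta\cdot t$, so that $\mathbb EZ\ge\sum_j\mathbb Et_j$. Now average in $\theta$. The $\theta_j$ are independent with variance $1$, so $\mathbb E_\theta[(\theta\cdot b)^2]\ge\sum_jb_j^2$ for every real vector $b$. Taking $b=t-\mathbb Et$ gives $\mathbb E_\theta\operatorname{Var}Z\ge\sum_j\operatorname{Var}t_j$. ∎

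## 3. The Bellman function

For a function $B$ on the dyadic cubes of $\mathbb R^r$ write
$$\Delta B(Q)=2^{-r}\sum_{Q'\text{ child of }Q}B(Q')-B(Q).$$

### 3.1. A complete hypergraph

Let $W=W_1\sqcup\dots\sqcup W_s$ with all $|W_i|\ge2$. In this subsection $e$ ranges over all of $W_1\times\dots\times W_s$. We allow vector variables: $x_v\in\mathbb R^{r_i}$ for $v\in W_i$, where $r_1+\dots+r_s=r$. Fix bounded measurable functions $F_e\ge0$ on $\mathbb R^r$.

A *box* is a product $R=R_1\times\dots\times R_s$ of dyadic cubes $R_i\subset\mathbb R^{r_i}$, possibly of different side lengths. Put $\widetilde R=\prod_iR_i^{W_i}$. With $\theta$ uniform on $\{1,3\}^W$, define
$$\boxed{\ B(R)=\sum_\phi c(\phi)\Big\langle\prod_eF_{\phi(e)}(x_e)\Big\rangle_{\widetilde R},\qquad c(\phi)=\mathbb E_\theta\prod_v\theta_{\phi(v)}.\ }\tag{1}$$
The sum is over all maps $\phi:W\to W$ with $\phi(W_i)\subset W_i$ for each $i$. Note that $1\le c(\phi)\le3^{|W|}$.

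**Lemma 4.** *Let $Q=Q_1\times\dots\times Q_s$ be a dyadic cube. For $v\in W_i$ let $h_v:Q_i\to\{-1,1\}$ be constant on each child of $Q_i$. Call $v$ cancellative if $h_v$ has mean zero, and put*
$$\pi=\Big\langle\prod_eF_e(x_e)\prod_vh_v(x_v)\Big\rangle_{\widetilde Q}.$$
*Then $\Delta B(Q)\ge0$. Moreover:*

1. *if some vertex is cancellative, then $\pi^2\le B(Q)\,\Delta B(Q)$;*
2. *if two vertices of the same part are cancellative, then $|\pi|\le\Delta B(Q)$.*

*Proof.* **One direction.** Put $m=|W_1|$ and $y=(x_v)_{v\notin W_1}$. Write $\phi=(\chi,\psi)$, where $\chi$ and $\psi$ are the restrictions to $W_1$ and $W\setminus W_1$. Define $c(\chi)$ and $c(\psi)$ as in (1), with the product over their respective domains. By independence, $c(\phi)=c(\chi)c(\psi)$.

For $j\in W_1$ let
$$G_j^\psi(z,y)=\prod_{f\in W_2\times\dots\times W_s}F_{(j,\psi(f))}(z,y_f),$$
which is just $F_j(z)$ if $s=1$. Let $G^\psi=(G^\psi_j)_{j\in W_1}$. We have
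$$\prod_eF_{\phi(e)}(x_e)=\prod_{v\in W_1}G^\psi_{\chi(v)}(x_v,y),\qquad P(a)=\sum_\chi c(\chi)\prod_{v\in W_1}a_{\chi(v)},$$
the second identity by expanding $(\theta\cdot a)^m$. Averaging over the variables $x_v$, $v\in W_1$, and summing over $\chi$ gives
$$B(R)=\sum_\psi c(\psi)\,\mathbb E_y\,P\big(\langle G^\psi(\cdot,y)\rangle_{R_1}\big),\tag{2}$$
where $y$ is uniform on $\prod_{i\ge2}R_i^{W_i}$.

**Splitting sides.** For a function $\Phi$ on boxes, let $\tau_i\Phi(R)$ be its average over the boxes obtained by replacing $R_i$ with one of its children. Apply Lemma 3 in (2) to the vector $t=\langle G^\psi(\cdot,y)\rangle_J$, where $J$ is a uniformly random child of $R_1$. This shows that each summand of (2) increases under $\tau_1$.

By symmetry, $\tau_iB\ge B$ on all boxes and for all $i$. Since the $\tau_i$ preserve inequalities,
$$\Delta B(Q)=\tau_1\tau_2\cdots\tau_sB(Q)-B(Q)\ge\tau_1B(Q)-B(Q)\ge0.$$
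Now keep only the summand $\psi=\mathrm{id}$, with $R=Q$. For the corresponding vector $t$ put
$$\alpha(y)=\sum_j\mathbb E_Jt_j,\qquad\beta(y)=\Big(\sum_j\operatorname{Var}_Jt_j\Big)^{1/2}.$$
Lemma 3 and the inequality $P(a)\ge(\sum_ja_j)^m$ give
$$\Delta B(Q)\ge\mathbb E_y[\alpha^{m-2}\beta^2],\qquad B(Q)\ge\mathbb E_y[\alpha^m].\tag{3}$$

**The coefficient.** By symmetry, assume that the cancellative vertices in the hypothesis lie in $W_1$. Averaging over the variables of $W_1$ first, we get
$$|\pi|\le\mathbb E_y\prod_{j\in W_1}\big|\mathbb E_J[t_j\,h_j(J)]\big|.$$
Each factor is at most $\alpha$. If $j$ is cancellative, we may replace $t_j$ by $t_j-\mathbb E_Jt_j$, so its factor is also at most $\beta$.

With two cancellative vertices, $|\pi|\le\mathbb E_y[\alpha^{m-2}\beta^2]$. With one, Cauchy–Schwarz gives
$$\pi^2\le\big(\mathbb E_y[\alpha^{m-1}\beta]\big)^2\le\mathbb E_y[\alpha^m]\;\mathbb E_y[\alpha^{m-2}\beta^2].$$
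Both claims now follow from (3). ∎

### 3.2. The hypergraph of Theorem 1

For a dyadic cube $Q=I_1\times\dots\times I_r$ put $\widetilde Q=\prod_iI_i^{V_i}$. Let $h_I$ equal $1$ on the left half of $I$ and $-1$ on the right half. For $\emptyset\ne S\subset V$ define
$$h_{Q,S}(x)=1_{\widetilde Q}(x)\prod_i\prod_{v\in S\cap V_i}h_{I_i}(x_v),\qquad 
\pi_{Q,S}=\Big\langle h_{Q,S}(x)\prod_{e\in E}F_e(x_e)\Big\rangle_{\widetilde Q}.$$

**Proposition 5.** *Given bounded measurable $F_e\ge0$, there is a function $\mathcal B\ge0$ on dyadic cubes with the following property. If*
$$\langle F_e^{d_e}\rangle_Q\le1\quad\text{for all }e\in E,\tag{4}$$
*then $\mathcal B\lesssim1$ on $Q$ and on its children, and*
$$\begin{aligned}\pi_{Q,S}^2&\lesssim\Delta\mathcal B(Q)&&\text{for all }S\ne\emptyset,\\ |\pi_{Q,S}|&\lesssim\Delta\mathcal B(Q)&&\text{if }S\text{ is not contained in an edge.}\end{aligned}\tag{5}$$
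*The constants depend only on the hypergraph.*

*Proof.* We first bring each component $C$ into the form of §3.1. Nothing is needed if all its parts have at least two vertices. Otherwise, merge all its one-element parts into a single vertex $u$, whose variable is the vector of their variables. Add a dummy vertex $u'$ to the part of $u$, and put $F_e=1$ on all edges through $u'$.

This does not change the largest degree. Indeed, if $C$ had $L$ edges, its largest degree was $L$. Now there are $2L$ edges and the smallest part has two vertices, so the largest degree is again $L$.

Let $B_C$ be the resulting function (1), and put $\mathcal B=\sum_CB_C$. Then $0\le\Delta B_C\le\Delta\mathcal B$. Under (4), the averages of $F_e^{d_e}$ over $Q$ and its children are at most $2^r$. Lemma 2, applied to each term of (1), gives $\mathcal B\lesssim1$ on these cubes.

The average $\pi_{Q,S}$ factors over the components as $\prod_C\pi_C$, and $|\pi_C|\le1$ by Lemma 2. Each $\pi_C$ has the form in Lemma 4. For a merged vertex, $h_u$ is the product of the Haar functions of those of its constituents that lie in $S$, and $h_{u'}=1$. If $S$ meets $C$, there is a cancellative vertex, so
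$$\pi_C^2\lesssim\Delta\mathcal B(Q).$$
This proves the first bound in (5).

If $S$ meets two components $C$ and $C'$, it also gives $|\pi_{Q,S}|\le|\pi_C\pi_{C'}|\lesssim\Delta\mathcal B(Q)$. If $S$ lies in one component but in no edge, then by completeness it contains two vertices of the same part, and Lemma 4(2) applies. ∎

The merging is needed to keep the exponents $d_e$. Doubling just one vertex would turn the part sizes $(1,1,2)$ into $(2,1,2)$ and raise $d_e$ from $2$ to $4$.

## 4. The kernel

The dyadic cubes of $\mathbb R^V$ that meet $D$ are exactly the cubes $\widetilde Q$. Since every vertex lies in an edge, $\prod_e1_Q(x_e)=1_{\widetilde Q}(x)$. We claim that
$$T_e(1)-T_e(1_Q)\quad\text{is constant on }Q.\tag{6}$$
For $x_e\in Q$ this difference equals $\int K(1-1_{\widetilde Q})\,dx_{V\setminus e}$. Tile $Q\times\mathbb R^{V\setminus e}$ by dyadic cubes of side $\ell(Q)$. All of them except $\widetilde Q$ miss $D$, so $K$ is constant on each of those. Thus the integrand does not depend on $x_e\in Q$, which proves (6).

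Put $k_{Q,S}=|Q|^{-1}\int Kh_{Q,S}$.

**Lemma 6.** *Suppose that $A\le1$ and that* (a) *holds with constant $1$. Then $|k_{Q,S}|\lesssim1$. If $S$ is contained in an edge, then also*
$$\sum_{Q\subset Q_0}|Q|\,|k_{Q,S}|^2\le|Q_0|\quad\text{for every dyadic cube }Q_0.$$

*Proof.* For the first claim it suffices to show $|\int_JK|\le|Q|$ for each child $J$ of $\widetilde Q$. If $J$ meets $D$, then $\int_JK=\Lambda(1_{Q'})$ for a child $Q'$ of $Q$, and (a) applies. Otherwise $K$ is constant on $J$, and $\rho\ge\ell(J)$ at the centre of $J$. Hence $|\int_JK|\le\ell(J)^{r-n}\ell(J)^n\le|Q|$.

If $S\subset e$, then $h_{Q,S}(x)=1_{\widetilde Q}(x)h_Q(x_e)$, where $h_Q$ is a mean-zero Haar function of $Q$ with $|h_Q|=1_Q$. By (6),
$$k_{Q,S}=\langle T_e(1_Q)\,h_Q\rangle_Q=\langle T_e(1)\,h_Q\rangle_Q.$$
The second claim follows from Bessel's inequality for $T_e(1)-\langle T_e(1)\rangle_{Q_0}$ in $L^2(Q_0)$. ∎

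## 5. Proof of Theorem 1

### (a) ⇒ (e)

Multiplying $K$ by a constant, we may assume the hypotheses of Lemma 6. Both $K$ and $\prod_eF_e(x_e)$ lie in $L^2(\mathbb R^V)$, and the Haar coefficients of $K$ vanish on cubes that miss $D$. Parseval's identity therefore gives the absolutely convergent expansion
$$\Lambda(\mathbf F)=\sum_Q\sum_{S\ne\emptyset}|Q|\,k_{Q,S}\,\pi_{Q,S}.$$
Put $\omega_Q=|Q|\sum_{S\ne\emptyset}|k_{Q,S}\pi_{Q,S}|$, so that $|\Lambda(\mathbf F)|\le\sum_Q\omega_Q<\infty$.

Given a dyadic cube $Q_0$, its *stopping cubes* are the maximal dyadic cubes $Q\subset Q_0$ such that
$$\langle|F_e|^{d_e}\rangle_Q>2|E|\,\langle|F_e|^{d_e}\rangle_{Q_0}\quad\text{for some }e.$$
They are disjoint. Those satisfying this inequality for a given $e$ have total measure at most $|Q_0|/(2|E|)$, so together they cover at most half of $Q_0$. Let $\mathcal T(Q_0)$ consist of the dyadic subcubes of $Q_0$ that lie in no stopping cube. We claim that
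$$\sum_{Q\in\mathcal T(Q_0)}\omega_Q\lesssim|Q_0|\prod_e\langle|F_e|^{d_e}\rangle_{Q_0}^{1/d_e}.\tag{7}$$

If some $F_e$ vanishes almost everywhere on $Q_0$, both sides are zero. Otherwise normalize so that $\langle|F_e|^{d_e}\rangle_{Q_0}=1/(2|E|)$. Then the functions $|F_e|$ satisfy (4) on $\mathcal T(Q_0)$, and we must bound the left side of (7) by a multiple of $|Q_0|$. Keeping $\mathcal T(Q_0)$ fixed, split each $F_e$ into the positive and negative parts of its real and imaginary parts. By multilinearity of $\pi_{Q,S}$, it suffices to treat nonnegative functions satisfying (4) on $\mathcal T(Q_0)$.

Use $|k\pi|\le|k|^2+\pi^2$ when $S$ lies in an edge, and $|k|\lesssim1$ otherwise. By (5),
$$\omega_Q\lesssim|Q|\,\Delta\mathcal B(Q)+\sum_e\sum_{\emptyset\ne S\subset e}|Q|\,|k_{Q,S}|^2,\qquad Q\in\mathcal T(Q_0).$$
Sum over the finitely many $Q\in\mathcal T(Q_0)$ with $\ell(Q)\ge\varepsilon$, where $0<\varepsilon\le\ell(Q_0)$. The last term contributes $O(|Q_0|)$ by Lemma 6. The first telescopes to
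$$\sum_{Q'}|Q'|\,\mathcal B(Q')-|Q_0|\,\mathcal B(Q_0),$$
where $Q'$ ranges over the children of members of this finite family that are not themselves members. These cubes partition $Q_0$, and $\mathcal B(Q')\lesssim1$ by Proposition 5. Letting $\varepsilon\to0$ proves (7).

Finally, choose finitely many cubes carrying at least half of $\sum_Q\omega_Q$. Let $\mathcal S$ consist of the maximal ones among them, their stopping cubes, the stopping cubes of those, and so on. This family is $\frac12$-sparse: take $U_Q$ to be $Q$ minus its stopping cubes. Each chosen cube belongs to $\mathcal T(Q_0)$, where $Q_0$ is the smallest member of $\mathcal S$ containing it. Summing (7) over $Q_0\in\mathcal S$ gives $|\Lambda(\mathbf F)|\lesssim\Theta_{\mathcal S}(\mathbf F)$.

### (e) ⇒ (f)

Since $K$ has compact support, we may assume that the $F_e$ do too. We may also assume $[\mathbf w]<\infty$, so that the $\sigma_e$ are locally integrable. Put $\eta_e=1/d_e-1/p_e>0$ and $\eta=\sum_e\eta_e$. Then
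$$\prod_e\sigma_e^{\eta_e}=\prod_ew_e^{-1/p_e}=1,\qquad\gamma\eta_e\ge1/d_e,\qquad\gamma\ge1.$$

Fix $Q\in\mathcal S$, and let $a_e=\langle\sigma_e\rangle_Q$ and $b_e=\sigma_e(U_Q)/|Q|$, so that $0<b_e\le a_e$. Hölder's inequality on $U_Q$ gives $\prod_eb_e^{\eta_e/\eta}\ge|U_Q|/|Q|\ge c$. Therefore
$$\begin{aligned}
\prod_ea_e^{1/d_e}&\le\prod_e\Big(\frac{a_e}{b_e}\Big)^{\gamma\eta_e}b_e^{1/d_e}
\le[\mathbf w]^\gamma\Big(\prod_eb_e^{\eta_e}\Big)^{1-\gamma}\prod_eb_e^{1/p_e}\\
&\lesssim\frac{[\mathbf w]^\gamma}{|Q|}\prod_e\sigma_e(U_Q)^{1/p_e}.
\end{aligned}$$

Let $H_e=\big(M_{\sigma_e}(|F_e|^{d_e}/\sigma_e)\big)^{1/d_e}$. Then $\langle|F_e|^{d_e}\rangle_Q^{1/d_e}\le a_e^{1/d_e}\inf_QH_e$. By Hölder's inequality for the sum and the disjointness of the $U_Q$,
$$\Theta_{\mathcal S}(\mathbf F)\lesssim[\mathbf w]^\gamma\sum_{Q\in\mathcal S}\prod_e\|1_{U_Q}H_e\|_{L^{p_e}(\sigma_e)}\le[\mathbf w]^\gamma\prod_e\|H_e\|_{L^{p_e}(\sigma_e)}.$$
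Doob's inequality with $q=p_e/d_e>1$ gives
$$\|H_e\|_{L^{p_e}(\sigma_e)}\lesssim\|F_e\sigma_e^{-1/d_e}\|_{L^{p_e}(\sigma_e)}=\|F_e\|_{L^{p_e}(w_e)},$$
which proves (f).

### The remaining implications

**(f) ⇒ (c).** Take all $w_e=1$.

**(c) ⇒ (d).** We only need an admissible tuple. The number
$$\kappa=\sum_e\frac1{d_e}=\sum_C\min_i|C\cap V_i|$$
is at least $2$, because either there are at least two components or the only component is $V$. Take $p_e=\kappa d_e$.

**(d) ⇒ (b).** Fix $e$ and $Q$, and take $F_f=1_Q$ for $f\ne e$. Choose $F_e$ with $|F_e|=1_Q$ and $F_e\,T_e(1_Q)=|T_e(1_Q)|$ on $Q$. Then $\|T_e(1_Q)\|_{L^1(Q)}=\Lambda(\mathbf F)\lesssim|Q|$.

**(b) ⇒ (a).** First, $|\Lambda(1_Q)|=|\int_QT_e(1_Q)|\lesssim|Q|$. Second, (6) gives
$$\big\langle|T_e(1)-\langle T_e(1)\rangle_Q|\big\rangle_Q\le2\,\langle|T_e(1_Q)|\rangle_Q\lesssim1,$$
and the John–Nirenberg inequality yields $\|T_e(1)\|_{\rm BMO}\lesssim1$.

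The first implication turns a constant $N$ into a multiple of $A+N$, and each of the others turns it into a multiple of $N$. This proves the quantitative statement as well. ∎

**Remark (isolated vertices).** As in [9, §1], our components meet every part. One can also allow $q$ isolated vertices, under the standing condition $\sum_e1/d_e>1$ of [9], by integrating their variables out of $K$. This changes neither $\Lambda$ nor $T_e$, and the new kernel is still constant on off-diagonal dyadic cubes. The formula for $\kappa$ shows that each part keeps at least two vertices, so $n-q>r$. The size condition then persists, because $\int_{\mathbb R^q}(\rho+|z|)^{r-n}dz\lesssim\rho^{r-(n-q)}$.
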